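\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic Gradient Descent in Continuous Time:\\ A Short Proof of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic gradient descent in continuous time (SGDCT) fits the drift of an ergodic diffusion while the diffusion is being observed. Sirignano and Spiliopoulos proved a central limit theorem (CLT) for this algorithm, both for strongly convex objective functions and for non-convex ones with a single critical point, as well as an $L^p$ convergence rate in the strongly convex case. This paper gives one short proof of all three results, under weaker hypotheses. We subtract from the parameter a linear process driven by the same noise. The difference has differentiable paths and follows the gradient flow up to an integrable error, so it is controlled by elementary differential inequalities.
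\end{abstract}

\section{Introduction}

Stochastic gradient descent in continuous time (SGDCT) is an online method for estimating the parameters of a stochastic differential equation. Sirignano and Spiliopoulos proved its convergence in \cite{SS17} and its asymptotic normality in \cite{SS}. We give a simpler proof of the main theorems of \cite{SS}, which uses no result of either paper.

The data are the path of a diffusion in $\R^m$,
\begin{equation}\label{X}
dX_t=f^{\ast}(X_t)\,dt+\sigma\,dW_t ,
\end{equation}
with invariant probability measure $\pi$. Here $W$ is a standard Brownian motion, the constant matrix $\sigma$ is known, and the drift $f^{\ast}$ is to be approximated by a model $f(x,\theta)$ with $\theta\in\R^k$. Given a learning rate $\alpha_t$, the algorithm is
\begin{equation}\label{SGDCT}
d\theta_t=\alpha_t\nabla_\theta f(X_t,\theta_t)(\sigma\sigma^{\top})^{-1}\big(dX_t-f(X_t,\theta_t)\,dt\big),
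\end{equation}
where $\nabla_\theta f$ is a $k\times m$ matrix. It seeks the minimum of the objective function
\[
\bar g(\theta)=\int g(x,\theta)\,\pi(dx),\qquad
g(x,\theta)=\tfrac12\big|\sigma^{-1}\big(f(x,\theta)-f^{\ast}(x)\big)\big|^2 .
\]
Indeed, with $H=\nabla\bar g-\nabla_\theta g$ and $b=\nabla_\theta f\,(\sigma\sigma^{\top})^{-1}\sigma$, equation \eqref{SGDCT} reads
\begin{equation}\label{Decomp}
d\theta_t=-\alpha_t\nabla\bar g(\theta_t)\,dt+\alpha_t\,dN_t,\qquad
dN_t=\underbrace{H(X_t,\theta_t)\,dt}_{\text{fluctuation}}+\underbrace{b(X_t,\theta_t)\,dW_t}_{\text{Brownian noise}},
\end{equation}
where $N$ starts from zero.

\subsection{Contributions of this paper}

Let $\alpha_t=C_\alpha/(C_0+t)$ and let $\theta^{\ast}$ be the only critical point of $\bar g$. The results to be proved are
\[
\sqrt t\,(\theta_t-\theta^{\ast})\overset{d}{\to}\mathcal N(0,\bar\Sigma)
\qquad\text{and}\qquad
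\E|\theta_t-\theta^{\ast}|^p\le \frac{K}{(C_0+t)^{p/2}},
\]
the second for strongly convex $\bar g$. With $A=\nabla^2\bar g(\theta^{\ast})$, we write
\[
\theta_t=z_t+U_t,\qquad dU_t=-\alpha_tAU_t\,dt+\alpha_t\,dN_t .
\]
The process $U$ is the integral of a deterministic kernel against $N$. It is of order $t^{-1/2}$ whether or not $\theta_t$ is close to $\theta^{\ast}$. The noise cancels in the equation for $z$, which is an ordinary differential equation,
\[
\dot z_t=\alpha_t\big(-\nabla\bar g(z_t)+D_tU_t\big),
\]
with a random matrix $D_t$ whose moments are bounded. Each theorem is read off from this equation.
\begin{itemize}
\item Under strong convexity the flow contracts and the forcing $D_tU_t$ is of order $t^{-1/2}$. This gives the $L^p$ rate.
\item The error $\alpha_tD_tU_t$ is integrable in time. This gives $z_t\to\theta^{\ast}$, also without convexity.
\item Once $z_t\to\theta^{\ast}$, the matrix $D_t$ tends to zero. Hence $z_t-\theta^{\ast}$ is negligible compared with $t^{-1/2}$, and the CLT for $\theta$ reduces to the CLT for $U$.
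\end{itemize}

The proof in \cite{SS} uses an It\^o expansion of $|\theta_t-\theta^{\ast}|^p$ with an induction on $p$, three Poisson equations, and a comparison theorem for diffusions. Its non-convex case needs a separate argument in six lemmas, built on a random fundamental matrix, and also the cycles of stopping times from \cite{SS17}. Of these tools we keep only one Poisson equation, and we never differentiate its solution in $\theta$. Apart from textbook facts on stochastic calculus and elliptic equations, the only result quoted is the polynomial ergodicity of the data process (Theorem \ref{T:Ver}).

\subsection{Literature Review}

The closest argument known to us is that of Fort \cite{Fort}, for discrete-time stochastic approximation with Markovian noise. She also splits the error into a linear process and a remainder. Her theorem allows controlled chains and several targets, and it is conditional on the convergence of the iterates. The linear process in \cite{Fort} carries the martingale part of the noise, the analysis is localized to the event of convergence, and a second Poisson equation identifies the covariance. In the present paper the linear process carries all of the noise, and the remainder is compared with the nonlinear gradient flow. The splitting is then global, so it also yields the convergence and the moment bounds. A comparison with a linear process appears more recently in \cite{Haque}.

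The other ingredients are also known. Solving a Poisson equation at a frozen parameter and summing by parts is the method of M\'etivier and Priouret \cite{MP,BMP}. Subtracting a stochastic convolution to obtain an equation that can be studied path by path is standard for stochastic evolution equations \cite{DZ}, and is related to the perturbed state method of \cite{KY}. What we add is the way these devices are combined.

In continuous time, Robbins--Monro equations with martingale noise are treated in \cite{NH,LST}, and a CLT for online learning in interacting particle systems is given in \cite{SKP}. Bourguin, Dhama and Spiliopoulos \cite{BDS} use Malliavin calculus to obtain a Wasserstein rate in the CLT for SGDCT, for strongly convex $\bar g$ and under additional assumptions. We do not obtain such a rate. The threshold $1/2$ in our condition on the learning rate appears in \cite{BDS} and is classical in discrete time (see \cite{Fort}).

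\subsection{Organization of Paper}

Section \ref{S:Main} lists the conditions and the theorems. Section \ref{S:Lp} constructs the splitting and derives the $L^p$ rate. Sections \ref{S:CLT} and \ref{S:NC} treat the CLT with and without convexity. Section \ref{S:Insights} tests the statements on two examples. Appendix \ref{S:App} supplies the moment bounds and the estimates for the Poisson equation.

\section{Main Results}\label{S:Main}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $\norm{\cdot}_p$ for the norm of $L^p(\mathbb P)$, and $\mathcal L$ for the generator of $X$. The first four conditions are assumed throughout.

\begin{condition}\label{C:X}
The matrix $\sigma$ is invertible. The drift $f^{\ast}$ is locally Lipschitz, has polynomial growth, and satisfies $x\cdot f^{\ast}(x)\to-\infty$ as $|x|\to\infty$. The pair $(X_0,\theta_0)$ is independent of $W$ and has moments of all orders.
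\end{condition}

\begin{condition}\label{C:f}
The model $f$ is measurable and twice differentiable in $\theta$, and $f$, $\nabla_\theta f$, $\nabla^2_\theta f$ have polynomial growth in $(x,\theta)$. The function $g$ is $C^2$ in $\theta$, and $\nabla_\theta g$ is locally H\"older in $x$. The process $\theta$ is a strong solution of \eqref{SGDCT}.
\end{condition}

\begin{condition}\label{C:Stab}
There are $K,q,R>0$ such that $|\nabla_\theta f(x,\theta)|\le K(1+|x|^q+|\theta|)$ everywhere, and $\theta\cdot\nabla_\theta g(x,\theta)\ge0$ whenever $|\theta|\ge R$.
\end{condition}

\begin{condition}\label{C:LR}
$\alpha_t=C_\alpha/(C_0+t)$ with $C_\alpha,C_0>0$.
\end{condition}

The measure $\pi$ has moments of all orders (Theorem \ref{T:Ver}). By dominated convergence, $\bar g$ is $C^2$, its first two derivatives have polynomial growth, and $\int H(x,\theta)\,\pi(dx)=0$. The strongly convex case is described by the next condition.

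\begin{condition}\label{C:Convex}
$\nabla^2\bar g\ge CI$ on $\R^k$, where $CC_\alpha>1/2$. The minimizer of $\bar g$ is denoted by $\theta^{\ast}$.
\end{condition}

\begin{theorem}\label{T:Lp}
Under Conditions \ref{C:X}--\ref{C:Convex}, for every $p\ge1$ there is $K<\infty$ such that
\[
\E|\theta_t-\theta^{\ast}|^p\le K(C_0+t)^{-p/2}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

To describe the limiting covariance, let $v(\cdot,\theta)$ be the solution of
\begin{equation}\label{Poisson}
\mathcal Lv(\cdot,\theta)=H(\cdot,\theta)=\nabla\bar g(\theta)-\nabla_\theta g(\cdot,\theta)
\end{equation}
given by Lemma \ref{L:Poisson}. Set $h=(b-\nabla_xv\,\sigma)(b-\nabla_xv\,\sigma)^{\top}$ and $\bar h(\theta)=\int h(x,\theta)\,\pi(dx)$. With $A=\nabla^2\bar g(\theta^{\ast})$, define
\begin{equation}\label{Sigma}
\bar\Sigma=C_\alpha^2\int_0^\infty e^{-s(C_\alpha A-I/2)}\,\bar h(\theta^{\ast})\,e^{-s(C_\alpha A-I/2)}\,ds .
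\end{equation}

\begin{theorem}\label{T:CLT}
Under Conditions \ref{C:X}--\ref{C:Convex}, $\sqrt t\,(\theta_t-\theta^{\ast})\overset{d}{\to}\mathcal N(0,\bar\Sigma)$.
\end{theorem}

We now drop convexity.

\begin{theorem}\label{T:AS}
Under Conditions \ref{C:X}--\ref{C:LR}, almost surely $\sup_t|\theta_t|<\infty$ and $\nabla\bar g(\theta_t)\to0$.
\end{theorem}

\begin{condition}\label{C:NC}
The function $\bar g$ has exactly one critical point $\theta^{\ast}$, and every eigenvalue of $C_\alpha\nabla^2\bar g(\theta^{\ast})$ exceeds $1/2$.
\end{condition}

\begin{theorem}\label{T:NC}
Under Conditions \ref{C:X}--\ref{C:LR} and \ref{C:NC}, $\sqrt t\,(\theta_t-\theta^{\ast})\overset{d}{\to}\mathcal N(0,\bar\Sigma)$.
\end{theorem}

These four theorems contain Theorems 2.7, 2.8, 2.11 and 2.13 of \cite{SS}, in the numbering of the arXiv version. Our recurrence and regularity assumptions follow from Conditions 2.1 and 2.2 there. In particular, H\"older continuity of the second derivatives of $f^{\ast}$ gives its polynomial growth. (This growth and the moments of $X_0$ are used in Appendix A.2 and Section 3 of \cite{SS}, respectively.) Our growth bounds on $f$ follow from Condition 2.6 or 2.10 there, and our sign condition follows from Condition 2.3 there. We need neither Condition 2.4 of \cite{SS} nor any third derivative, and the requirement $CC_\alpha>1$ becomes $CC_\alpha>1/2$. Two variants stated in \cite{SS} are covered in Remarks \ref{R:NoX} and \ref{R:Bounded}. We do not treat the extension to other learning rates, which is stated there without proof.

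Our definition of $\bar\Sigma$ corrects two misprints, and in both cases it agrees with the computation in Section 4 of \cite{SS}. First, the integral formula is printed there with $I$ in place of $I/2$, as was noticed in \cite{BDS}. Second, Section 2 of \cite{SS} defines $v$ with the sign opposite to \eqref{Poisson}. The examples of Section \ref{S:Insights} show that both corrections are necessary.

\medskip
We close this section with the conventions for the proofs. Time is shifted by $C_0$, so that all processes start at $t_0=C_0$ and $\alpha_t=C_\alpha/t$. The constants $K$ and $\ell$ do not depend on time and may vary between occurrences. For a process $\xi$ and a positive function $a$,
\[
\xi_t=\cO(a_t)\quad\text{means that}\quad \sup_{t\ge t_0}\norm{\xi_t}_p/a_t<\infty\ \text{ for every }p<\infty .
\]
H\"older's inequality gives $\cO(a_t)\cO(a_t')=\cO(a_ta_t')$. If $\xi_t=\cO(a_t)$ is progressively measurable, the Minkowski and Burkholder--Davis--Gundy inequalities give
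\[
\int_{t_0}^t\xi_s\,ds=\cO\Big(\int_{t_0}^ta_s\,ds\Big),\qquad
\int_{t_0}^t\xi_s\,dW_s=\cO\Big(\Big(\int_{t_0}^ta_s^2\,ds\Big)^{1/2}\Big).
\]
If $\xi_t=\cO(1)$ tends to zero in probability, then it tends to zero in every $L^p$, by uniform integrability. Finally,
\begin{equation}\label{Int}
\int_{t_0}^t\Big(\frac st\Big)^{c}s^{-1-\gamma}\,ds\le\frac{t^{-\gamma}}{c-\gamma}\qquad\text{for }\gamma<c ,
\end{equation}
and this integral becomes $o(t^{-\gamma})$ if the integrand is multiplied by a bounded function of $s$ that tends to zero.

\section{Proof of the $L^p$ convergence rate in the strongly convex case}\label{S:Lp}

Two routine estimates are proved in Appendix \ref{S:App}. The first is
\begin{equation}\label{Moments}
X_t=\cO(1),\qquad \theta_t=\cO(1).
\end{equation}
The second is that each of the functions $F=H,\ b,\ v,\ \nabla_xv$ has polynomial growth and satisfies
\begin{equation}\label{Lip}
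|F(x,\theta)-F(x,\theta')|\le K\big(1+|x|+|\theta|+|\theta'|\big)^{\ell}\,|\theta-\theta'| .
\end{equation}

Let $t_n=t_0+n$, and let $\hat\theta_s=\theta_{t_n}$ for $s\in[t_n,t_{n+1})$. By \eqref{Moments}, the drift and diffusion coefficients of $\theta$ are $\cO(1/t)$. The Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{Incr}
\sup_{t_n\le s\le t_{n+1}}|\theta_s-\theta_{t_n}|=\cO(1/t_n).
\end{equation}
Because the parameter moves this slowly, $N$ is nearly a martingale.

\begin{lemma}\label{L:Noise}
Let $\beta_s=b(X_s,\theta_s)-\nabla_xv(X_s,\hat\theta_s)\,\sigma$. Then $\beta_s=\cO(1)$ and
\[
N_t=\int_{t_0}^t\beta_s\,dW_s+\rho_t,\qquad \rho_t=\cO\big(\log(2+t)\big).
\]
\end{lemma}

\begin{proof}
The bound on $\beta$ follows from \eqref{Moments}. Since $\theta_{t_j}$ is known at time $t_j$, we may apply It\^o's formula to $v(X_s,\theta_{t_j})$ for $s\in[t_j,t_{j+1}]$. Using \eqref{Poisson} and summing over $j$, we find for $t\in[t_n,t_{n+1})$ that
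\begin{align*}
\rho_t={}&v(X_t,\theta_{t_n})-v(X_{t_0},\theta_{t_0})
-\sum_{j=1}^n\big[v(X_{t_j},\theta_{t_j})-v(X_{t_j},\theta_{t_{j-1}})\big]\\
&+\int_{t_0}^t\big[H(X_s,\theta_s)-H(X_s,\hat\theta_s)\big]\,ds .
\end{align*}
By \eqref{Moments}--\eqref{Incr}, the first two terms are $\cO(1)$, the $j$th summand is $\cO(1/t_j)$, and the integrand is $\cO(1/s)$.
\end{proof}

Now fix a symmetric matrix $A$ and a number $c>1/2$ with $C_\alpha A\ge cI$. Define
\[
\Phi_{t,s}=e^{-C_\alpha A\log(t/s)},\qquad U_t=\int_{t_0}^t\alpha_s\Phi_{t,s}\,dN_s .
\]
Then $dU_t=-\alpha_tAU_t\,dt+\alpha_t\,dN_t$, and $|\Phi_{t,s}|\le K(s/t)^c$ for $s\le t$.

\begin{lemma}\label{L:U}
We have $U_t=\cO(t^{-1/2})$. Moreover, for some $\gamma>1/2$,
\begin{equation}\label{UM}
U_t=\int_{t_0}^t\alpha_s\Phi_{t,s}\beta_s\,dW_s+\cO(t^{-\gamma}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $1/2<\gamma<\min(c,1)$, so that $\rho_s=\cO(s^{1-\gamma})$. Integration by parts and \eqref{Int} give
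\[
\int_{t_0}^t\alpha_s\Phi_{t,s}\,d\rho_s
=\alpha_t\rho_t-\int_{t_0}^t\frac{\alpha_s}{s}(C_\alpha A-I)\Phi_{t,s}\rho_s\,ds=\cO(t^{-\gamma}),
\]
which proves \eqref{UM}. The stochastic integral in \eqref{UM} is $\cO(t^{-1/2})$, because $\int_{t_0}^t(s/t)^{2c}s^{-2}\,ds\le K/t$ by \eqref{Int}.
\end{proof}

Set $z_t=\theta_t-U_t$. By \eqref{Decomp}, $z$ has continuously differentiable paths and $\dot z_t=\alpha_t(AU_t-\nabla\bar g(z_t+U_t))$. Equivalently,
\begin{equation}\label{ODE}
\dot z_t=\alpha_t\big(-\nabla\bar g(z_t)+r_t\big),
\end{equation}
where
\begin{equation}\label{D}
r_t=D_tU_t,\qquad D_t=A-\int_0^1\nabla^2\bar g(z_t+uU_t)\,du .
\end{equation}
Since $z_t$ and $U_t$ are $\cO(1)$, so is $D_t$. Therefore
\begin{equation}\label{r}
r_t=\cO(t^{-1/2})\qquad\text{and}\qquad\int_{t_0}^\infty\alpha_t\big(|r_t|+|r_t|^2\big)\,dt<\infty\quad\text{a.s.},
\end{equation}
the latter because the integral has finite expectation. So far no convexity has been used. It enters only through the following statement about a single path.

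\begin{lemma}\label{L:Contract}
Let $B$ be a convex set that contains a critical point $\theta^{\ast}$ of $\bar g$, and suppose that $C_\alpha\nabla^2\bar g\ge cI$ on $B$. If $z_t\in B$ for all $t\ge T$, where $T\ge t_0$, then
\begin{equation}\label{Contract}
|z_t-\theta^{\ast}|\le\Big(\frac Tt\Big)^c|z_T-\theta^{\ast}|+\int_{t_0}^t\Big(\frac st\Big)^c\alpha_s|r_s|\,ds\qquad\text{for }t\ge T .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in B$ we have $C_\alpha(z-\theta^{\ast})\cdot\nabla\bar g(z)\ge c|z-\theta^{\ast}|^2$. By \eqref{ODE}, the locally Lipschitz function $y_t=|z_t-\theta^{\ast}|$ thus satisfies $\dot y_t\le-cy_t/t+\alpha_t|r_t|$ for almost every $t\ge T$. Multiply by $t^c$, integrate over $[T,t]$, and enlarge the range of the last integral to $[t_0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
Take $A=\nabla^2\bar g(\theta^{\ast})$, $c=CC_\alpha$, $B=\R^k$ and $T=t_0$. Then \eqref{Contract}, \eqref{r} and \eqref{Int} give $z_t-\theta^{\ast}=\cO(t^{-1/2})$. Adding $U_t=\cO(t^{-1/2})$ proves the theorem.
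\end{proof}

\section{Proof of the Central Limit Theorem in the strongly convex case}\label{S:CLT}

The following proposition requires no global convexity, and it serves for both central limit theorems.

\begin{proposition}\label{P:CLT}
Let $\theta^{\ast}$ be a critical point of $\bar g$, let $A=\nabla^2\bar g(\theta^{\ast})$, and suppose that the eigenvalues of $C_\alpha A$ exceed $1/2$. Define $U$ and $z$ with this matrix $A$. If $z_t\to\theta^{\ast}$ almost surely, then $\sqrt t\,(\theta_t-\theta^{\ast})\overset{d}{\to}\mathcal N(0,\bar\Sigma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the remainder is negligible.} Choose $c>1/2$ and a closed ball $B$ around $\theta^{\ast}$ on which $C_\alpha\nabla^2\bar g\ge cI$. Almost every path of $z$ stays in $B$ after some finite time $T$, so \eqref{Contract} applies to it. The first term on the right of \eqref{Contract} is $o(t^{-1/2})$ almost surely.

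The second term does not involve $T$. Since $z_t\to\theta^{\ast}$ and $U_t\to0$ in probability, \eqref{D} shows that $D_t\to0$ in probability, and hence in $L^2$. Thus $\norm{r_t}_1\le\norm{D_t}_2\norm{U_t}_2=o(t^{-1/2})$, and by \eqref{Int} the second term is $o(t^{-1/2})$ in $L^1$. We conclude that $\sqrt t\,(z_t-\theta^{\ast})\to0$ in probability. In view of \eqref{UM}, it remains to find the limit law of
\[
Z_t=\sqrt t\int_{t_0}^t\alpha_s\Phi_{t,s}\beta_s\,dW_s .
\]

\emph{Step 2: the quadratic variation converges.} Let
\[
\Sigma_t=t\int_{t_0}^t\alpha_s^2\,\Phi_{t,s}\beta_s\beta_s^{\top}\Phi_{t,s}\,ds .
\]
We work in an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_i$. Fix $i,j$ and put $\mu=C_\alpha(\lambda_i+\lambda_j)-1>0$. Then $\bar\Sigma_{ij}=C_\alpha^2\bar h_{ij}(\theta^{\ast})/\mu$, while
\[
(\Sigma_t)_{ij}=C_\alpha^2\int_{t_0}^tw_t(s)\,(\beta_s\beta_s^{\top})_{ij}\,ds,\qquad w_t(s)=t^{-\mu}s^{\mu-1}.
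\]
As $t\to\infty$, the weights satisfy $\int_{t_0}^tw_t\to1/\mu$ and $\sup_{[t_0,t]}w_t\to0$. Write
\[
(\beta_s\beta_s^{\top})_{ij}=\bar h_{ij}(\theta^{\ast})+\phi(X_s)+\varepsilon_s,
\qquad \phi=h_{ij}(\cdot,\theta^{\ast})-\bar h_{ij}(\theta^{\ast}).
\]
The constant term contributes $\bar\Sigma_{ij}$ in the limit. Both $\theta_s$ and $\hat\theta_s$ tend to $\theta^{\ast}$ in probability, so \eqref{Lip} shows that $\varepsilon_s\to0$ in probability. As $\varepsilon_s=\cO(1)$, we get $\norm{\varepsilon_s}_1\to0$, and hence $\int_{t_0}^t w_t(s)\norm{\varepsilon_s}_1ds\to0$. Finally, $\phi$ is centered under $\pi$, so the Markov property and the mixing bound \eqref{Mix} give $|\E[\phi(X_s)\phi(X_u)]|\le K(1+|u-s|)^{-2}$. Using $2w_t(s)w_t(u)\le w_t(s)^2+w_t(u)^2$, we obtain
\[
\E\Big(\int_{t_0}^tw_t(s)\phi(X_s)\,ds\Big)^2\le K\int_{t_0}^tw_t(s)^2\,ds\to0 .
\]
Thus $\Sigma_t\to\bar\Sigma$ in $L^1$.

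\emph{Step 3: the limit is Gaussian.} Fix $e\in\R^k$. For each fixed $t$, the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY} gives a Brownian motion $W^{(t)}$, on an enlarged space, with $e\cdot Z_t=W^{(t)}(e^{\top}\Sigma_te)$. The modulus of continuity of $W^{(t)}$ on a bounded interval has a law that does not depend on $t$. Step 2 therefore implies that $e\cdot Z_t-W^{(t)}(e^{\top}\bar\Sigma e)\to0$ in probability. Hence $e\cdot Z_t\overset{d}{\to}\mathcal N(0,e^{\top}\bar\Sigma e)$ for every $e$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
Inequality \eqref{Contract} holds with $T=t_0$. By \eqref{r} and dominated convergence, its right side tends to zero almost surely. Apply Proposition \ref{P:CLT}.
\end{proof}

\begin{remark}\label{R:NoX}
Suppose that there is no data process and $d\theta_t=\alpha_t(-\nabla g(\theta_t)\,dt+dW_t)$, where $g\in C^2$ satisfies Condition \ref{C:Convex} and $\nabla^2g$ has polynomial growth. Strong convexity gives $\theta\cdot\nabla g(\theta)\ge0$ outside a ball. The proofs above apply with $\bar g=g$, $b=\beta=I$ and $\rho=0$. They give Theorems \ref{T:Lp} and \ref{T:CLT} with $\bar h=I$, which is Corollary 2.9 of \cite{SS}.
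\end{remark}

\section{Proof of the Central Limit Theorem in the non-convex case}\label{S:NC}

By Proposition \ref{P:CLT}, only the convergence of $z$ has to be proved. This is again a statement about single paths of \eqref{ODE}.

\begin{lemma}\label{L:Conv}
Let $A$ be any matrix allowed in Section \ref{S:Lp}. Almost surely, $z$ is bounded and $\nabla\bar g(z_t)\to0$.
\end{lemma}

\begin{proof}
Fix a path for which the integral in \eqref{r} is finite. Averaging Condition \ref{C:Stab} over $\pi$ gives $z\cdot\nabla\bar g(z)\ge0$ for $|z|\ge R$. Thus $\frac{d}{dt}|z_t|\le\alpha_t|r_t|$ whenever $|z_t|>R$, and $z$ is bounded.

Put $G_t=|\nabla\bar g(z_t)|^2$ and $L=\sup_t|\nabla^2\bar g(z_t)|<\infty$. By \eqref{ODE},
\[
\frac{d}{dt}\bar g(z_t)\le\frac{\alpha_t}{2}\big(|r_t|^2-G_t\big),
\qquad
|\dot G_t|\le3L\alpha_t\big(G_t+|r_t|^2\big).
\]
Since $\bar g\ge0$, the first inequality gives $\int_{t_0}^\infty\alpha_tG_t\,dt<\infty$. The second then shows that $G_t$ has a limit. This limit is zero, because $\int_{t_0}^\infty\alpha_t\,dt=\infty$.
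\end{proof}

\begin{proof}[Proof of Theorem \ref{T:NC}]
Take $A=\nabla^2\bar g(\theta^{\ast})$. By Lemma \ref{L:Conv}, $z$ is bounded and all of its limit points are critical points of $\bar g$. Hence $z_t\to\theta^{\ast}$ almost surely, and Proposition \ref{P:CLT} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:AS}]
Take $A=I/C_\alpha$ and let $\Delta_n=\sup_{t_n\le t\le t_{n+1}}|\theta_t-z_{t_n}|$. By \eqref{Incr} and Lemma \ref{L:U}, $\Delta_n=\cO(t_n^{-1/2})$. Thus $\sum_n\E\Delta_n^4<\infty$, and $\Delta_n\to0$ almost surely. The theorem follows from Lemma \ref{L:Conv}, since $\nabla\bar g$ is uniformly continuous on bounded sets.
\end{proof}

\begin{remark}\label{R:Bounded}
Theorems \ref{T:AS} and \ref{T:NC} remain true if Condition \ref{C:Stab} is replaced by the following assumption: $f$, $\nabla_\theta f$ and $\nabla_\theta^2f$ are bounded by a polynomial in $x$ alone, and for each coordinate $j$ we have $\theta^j\partial_j\bar g(\theta)\ge0$ whenever $|\theta^j|\ge R$. This covers the variant for bounded models stated after Theorem 2.13 of \cite{SS}.

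Indeed, Condition \ref{C:Stab} was used twice. First, it gave $\theta_t=\cO(1)$. That bound served only to control the powers of the parameter in \eqref{Lip} and in the growth bounds for $\nabla_\theta g$, $\nabla^2\bar g$, $H$, $b$, $v$ and $\nabla_xv$, and these powers are now absent. Second, it gave the boundedness of $z$ in Lemma \ref{L:Conv}. This now follows one coordinate at a time, since $\frac{d}{dt}|z^j_t|\le\alpha_t|r_t|$ whenever $|z^j_t|>R$.
\end{remark}

\section{Convergence Analysis and Insights}\label{S:Insights}

Two solvable examples clarify the condition on the learning rate and the form of $\bar\Sigma$. In both, $m=k=1$, $\sigma=1$, $f^{\ast}(x)=-\tanh x$, and the initial values are deterministic. Both have $\nabla\bar g(\theta)=\theta$, and both satisfy the hypotheses of \cite{SS} when $C_\alpha>1$.

First let $f(x,\theta)=f^{\ast}(x)+\theta$. Then $d\theta_t=\alpha_t(-\theta_t\,dt+dW_t)$, so $\theta_t$ is Gaussian and
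\[
t\operatorname{Var}(\theta_t)=C_\alpha^2\,t^{1-2C_\alpha}\int_{t_0}^ts^{2C_\alpha-2}\,ds .
\]
This diverges for $C_\alpha\le1/2$, so the threshold $1/2$ cannot be lowered. For $C_\alpha>1/2$ it converges to $C_\alpha^2/(2C_\alpha-1)$, which confirms the term $I/2$ in \eqref{Sigma}.

Next let $f(x,\theta)=\theta$. Here $H=f^{\ast}$ and $v(x,\theta)=x$, so $\bar h=0$, whereas the opposite sign of $v$ would give $\bar h=4$. For $C_\alpha=2$ the algorithm reads $d(t^2\theta_t)=2t\,dX_t$, and integration by parts gives $\theta_t=\cO(1/t)$. The limiting variance is therefore zero, as \eqref{Poisson} predicts. In this example the fluctuation cancels the Brownian noise to leading order, since $N_t=X_t-X_{t_0}$.

\section{Conclusion}

The SGDCT parameter is the sum of a linear process and a perturbed gradient flow. The Gaussian limit comes from the linear process, whose kernel is deterministic. The global shape of the objective function matters only for the flow, which can be studied one path at a time. For this reason the last entrance time into a neighborhood of $\theta^{\ast}$ never appears in a stochastic integral, and the non-convex case needs only Lemma \ref{L:Conv} beyond the convex one.

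\appendix
\section{Preliminary Estimates}\label{S:App}

This appendix proves \eqref{Moments} and \eqref{Lip}. Let $P_t$ be the transition semigroup of $X$. We quote the following result of Veretennikov \cite{Ver}; see also \cite[Proposition 1]{PV}.

\begin{theorem}\label{T:Ver}
Under Condition \ref{C:X}, the diffusion \eqref{X} does not explode and has a unique invariant probability measure $\pi$. This measure has moments of all orders. For every $n$ there are $K$ and $\ell$ such that
\[
\norm{P_t(x,\cdot)-\pi}_{\mathrm{TV}}\le K(1+|x|^{\ell})(1+t)^{-n}\qquad\text{for all }x\in\R^m,\ t\ge0 .
\]
\end{theorem}

\subsection{Moment bounds}

For each integer $q\ge1$ there are $K$ and $\ell$ such that
\begin{equation}\label{Mix}
|P_t\phi(x)-\pi(\phi)|\le K(1+|x|^{\ell})(1+t)^{-2}
\end{equation}
for all measurable $\phi$ with $|\phi(x)|\le1+|x|^q$. To see this, note that $x\cdot f^{\ast}(x)$ is bounded above, so $\mathcal L|x|^{2q}\le K|x|^{2q-2}$. It\^o's formula and induction on $q$ give $\int|y|^{2q}P_t(x,dy)\le K(1+|x|^{2q})(1+t)^q$. By the Cauchy--Schwarz inequality,
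\[
|P_t\phi(x)-\pi(\phi)|^2\le2\big(P_t\phi^2(x)+\pi(\phi^2)\big)\norm{P_t(x,\cdot)-\pi}_{\mathrm{TV}},
\]
and Theorem \ref{T:Ver} with $n=q+4$ yields \eqref{Mix}. The choice $\phi(x)=|x|^q$ shows that $X_t=\cO(1)$.

For the parameter, take $q$ and $R$ from Condition \ref{C:Stab}, let $p\ge3$, and set $V(\theta)=(|\theta|-R)_+^p$. This function is $C^2$, with $\nabla V\cdot\nabla_\theta g\ge0$ and $|\nabla^2V|\le K|\theta|^{p-2}$. By It\^o's formula, the drift of $V(\theta_t)$ is at most
\[
K\alpha_t^2|\theta_t|^{p-2}\big(1+|X_t|^q+|\theta_t|\big)^2\le K\alpha_t^2\big(1+|X_t|^{pq}+V(\theta_t)\big).
\]
If $\tau_n$ is the first time that $|\theta_t|\ge n$, it follows that
\[
\E V(\theta_{t\wedge\tau_n})\le\E V(\theta_{t_0})+K\int_{t_0}^t\alpha_s^2\big(1+\E V(\theta_{s\wedge\tau_n})\big)\,ds .
\]
Since $\int_{t_0}^\infty\alpha_s^2\,ds<\infty$, the lemmas of Gronwall and Fatou give $\sup_t\E V(\theta_t)<\infty$. This proves \eqref{Moments}.

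\subsection{Poisson PDE}

The next lemma is a version of a result of Pardoux and Veretennikov \cite{PV}. We include the standard proof, so that drifts of polynomial growth are covered explicitly.

\begin{lemma}\label{L:Poisson}
Let $\phi$ be locally H\"older, with $\pi(\phi)=0$ and $|\phi(x)|\le1+|x|^q$. Then $u=-\int_0^\infty P_t\phi\,dt$ is a $C^2$ solution of $\mathcal Lu=\phi$, and
\[
|u(x)|+|\nabla u(x)|\le K(1+|x|^{\ell}),
\]
where $K$ and $\ell$ depend on $q$ but not on $\phi$. Every $C^2$ solution of polynomial growth differs from $u$ by a constant.
\end{lemma}

\begin{proof}
By \eqref{Mix}, the integral converges locally uniformly and $u$ satisfies the stated bound. Each $P_t\phi$ is continuous, because $X$ is continuous in probability in its starting point and its moments are locally bounded. Hence $u$ is continuous. By the Markov property, $u(X_t)-\int^t\phi(X_s)\,ds$ is a martingale. On any ball, the problem $\mathcal Lw=\phi$ with boundary values $u$ has a classical solution \cite[Theorem 6.13]{GT}, and optional stopping at the exit time gives $w=u$. So $u\in C^2$ and $\mathcal Lu=\phi$.

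For the gradient, fix $x$ and let $\delta=(1+\sup_{|y-x|\le1}|f^{\ast}(y)|)^{-1}$. On the unit ball, $y\mapsto u(x+\delta y)$ solves an elliptic equation whose second-order coefficients are fixed constants and whose drift is bounded by $1$. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>m$ and the Sobolev embedding give
\[
\delta|\nabla u(x)|\le K\sup_{|y-x|\le1}\big(|u(y)|+|\phi(y)|\big).
\]
Since $1/\delta$ grows polynomially in $x$, the gradient bound follows. Finally, if $w\in C^2$ has polynomial growth and $\mathcal Lw=0$, then $w=P_tw\to\pi(w)$ by \eqref{Mix}, so $w$ is constant.
\end{proof}

For $H$ and $b$, polynomial growth and \eqref{Lip} follow from Conditions \ref{C:X} and \ref{C:f} and the mean value inequality. The map $\phi\mapsto u$ is linear. Applying Lemma \ref{L:Poisson} to suitable multiples of the components of $H(\cdot,\theta)$ and of $H(\cdot,\theta)-H(\cdot,\theta')$ therefore gives the same bounds for $v$ and $\nabla_xv$.

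\end{document}
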